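\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[A Universal Linear Order]{A Universal Linear Order at the Successor of a Regular Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\ZFC$ is consistent, then so is the existence of a universal linear order of size $\aleph_2$ together with $2^{\aleph_1}>\aleph_2$. The same holds at the successor of any regular uncountable cardinal. Thus the gap between cardinals in the non-existence theorem of Kojman and Shelah cannot be removed.
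\end{abstract}

\maketitle

\section{Introduction}

A linear order of size $\lambda$ is \emph{universal} if every linear order of size $\lambda$ embeds into it. It goes back to Hausdorff \cite{Hausdorff} that such an order exists when $\lambda^{<\lambda}=\lambda$. In particular $2^\mu=\mu^+$ gives a universal linear order of size $\mu^+$. Shelah discovered that at $\aleph_1$ this assumption is not necessary.

\begin{thm}\cite{Shelah80}\label{shelah}
It is consistent that $2^{\aleph_0}=\aleph_2$ and there is a universal linear order of size $\aleph_1$.
\end{thm}

He proved a similar theorem for graphs, and extended it to successors of larger regular cardinals \cite{Shelah90}. Mekler \cite{Mekler} treated other classes with strong amalgamation properties. Linear orders do not have these properties, and Kojman and Shelah used club guessing to show that their behavior is really different.

\begin{thm}\cite{KS}\label{ks}
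If $\mu$ and $\lambda$ are regular and $\mu^+<\lambda<2^\mu$, then there is no universal linear order of size $\lambda$.
\end{thm}

Theorem \ref{ks} is silent about $\lambda=\mu^+$, and Theorem \ref{shelah} explains this only for $\mu=\aleph_0$. So the work in \cite{KS} leaves the following problem. See \cite{Dzamonja} for a survey of the area.

\begin{question}\label{q}
Let $\mu$ be regular and uncountable. Can there be a universal linear order of size $\mu^+$ when $2^\mu>\mu^+$? In particular, does a universal linear order of size $\aleph_2$ imply $2^{\aleph_1}=\aleph_2$?
\end{question}

To our knowledge $\aleph_1$ has remained the only regular $\lambda$ at which a universal linear order was known to be consistent with $\lambda^{<\lambda}>\lambda$. We answer Question \ref{q} for every $\mu$, without large cardinals.

\begin{thm}\label{main}
Assume $\GCH$, let $\mu$ be a regular uncountable cardinal, and assume $\square_{\mu^+}$. There is a cardinal preserving forcing extension in which $\mu^{<\mu}=\mu$, $2^\mu=\mu^{++}$, and there is a universal linear order of size $\mu^+$.
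\end{thm}

The hypotheses hold in $L$. For $\mu=\aleph_1$ we obtain a model of $\CH$ and $2^{\aleph_1}=\aleph_3$ with a universal linear order of size $\aleph_2$.

In outline the proof resembles Lamei Ramandi's construction of a minimal non-$\sigma$-scattered order \cite{LR}; see also \cite{LRKurepa}. He first adds a lexicographically ordered tree generically, and then iterates posets which add embeddings between its suborders. The tree is designed so that two conditions can be amalgamated without disturbing the order of the branches which lie outside a given elementary submodel. We also use a generic tree as the target of all our embeddings. The new difficulty is that the domains are arbitrary, and may even be defined from the generic tree. In \cite{LR} the amalgamation relies on a coherent family of isomorphisms between cones. Here we arrange instead that, when a branch of the domain leaves a submodel, its image is too new to have influenced it. We can then decide the course of the branch first and move the image accordingly.

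Several ideas are borrowed. Putting a submodel between a point and its image is familiar from \cite{ARS}. Side conditions which act on part of an iteration appear in \cite{AM}. The use of strongly generic conditions, and of a square sequence to control intersections of submodels, is due to Mitchell \cite{Mitchell}; Krueger \cite{Krueger} uses it for an iteration with countable conditions. The first node at which a branch leaves a submodel is related to the notion of capturing in \cite{IM}. Such exit nodes are also used by Ben-Neria, Magidor and V\"a\"an\"anen \cite{BMV}, who obtain a maximal wide Aronszajn tree from a weakly compact cardinal.

Section \ref{back} contains the facts we need about submodels and trees. Section \ref{tree} describes the approximations to the generic tree. Section \ref{embeddings} defines the iteration and proves its extension properties. In Section \ref{last} we prove the amalgamation lemma and deduce Theorem \ref{main}.

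\section{Preliminaries}\label{back}

From now on $\mu$ is an uncountable cardinal with $\mu^{<\mu}=\mu$, and $\kappa=\mu^+$. We assume $2^\kappa=\kappa^+$ and $\square_\kappa$. We do not assume that $2^\mu=\kappa$. A set is \emph{small} if it has size less than $\mu$.

Fix a $\square_\kappa$-sequence. That is, for limit $\delta<\kappa^+$ fix a club $C_\delta\subseteq\delta$ of order type at most $\kappa$, such that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma$ is a limit point of $C_\delta$. Also fix surjections $g_\beta:\kappa\to\beta$ for $0<\beta<\kappa^+$. For $\nu<\kappa$ let $a(\beta,\nu)=g_\beta[\nu]$, and let $a(0,\nu)=\emptyset$. Let $\chi$ be a sufficiently large regular cardinal.

\begin{defn}
A \emph{model} is an $N\prec H_\chi$ of size $\mu$ which contains the two sequences above, contains all of its small subsets, and satisfies $N\cap\kappa\in\kappa$. Its \emph{height} is $N\cap\kappa$. For $\beta<\kappa^+$, an ordinal $\nu$ is \emph{$\beta$-coherent} if it is the height of a model containing $\beta$.
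\end{defn}

Every element of $H_\chi$ belongs to a model, and heights of models have cofinality $\mu$. If $N$ has height $\nu$ and $\beta\in N\cap\kappa^+$, then $N\cap\beta=a(\beta,\nu)$. This gives the following.

\begin{fact}\label{coherent}
Assume $\nu$ is $\beta$-coherent. Then $\nu$ is $(\beta+1)$-coherent and $a(\beta+1,\nu)=a(\beta,\nu)\cup\{\beta\}$. If $\gamma\in a(\beta,\nu)$, then $\nu$ is $\gamma$-coherent and $a(\gamma,\nu)=a(\beta,\nu)\cap\gamma$.
\end{fact}

A \emph{$\nu$-segment} is an initial segment, not necessarily proper, of a set $a(\beta,\nu)$ such that $\nu$ is $\beta$-coherent. The next lemma is a version of an argument in \cite{Mitchell}. It is our only use of $\square_\kappa$.

\begin{lem}\label{segments}
Let $\alpha<\kappa^+$ and $\xi<\kappa$.
\begin{enumerate}
\item At most $\kappa$ many subsets of $\alpha$ are $\xi$-segments.
\item If $N$ is a model of height $\nu>\xi$, $\alpha\in N$, and $I$ is a $\xi$-segment, then $I\cap N\cap\alpha$ is a $\xi$-segment and belongs to $N$.
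\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be a $\xi$-segment. It is an initial segment of $M\cap\kappa^+$ for a model $M$ of height $\xi$. For every cofinal $K\subseteq J$,
\[
J=\bigcup_{\gamma\in K}\bigl(a(\gamma,\xi)\cup\{\gamma\}\bigr).
\]
Suppose $J$ has no small cofinal subset, so that $\delta=\sup J$ has cofinality $\mu$. Since $M$ is closed under countable sequences, it contains cofinally many limit points $\gamma$ of $C_\delta$. For these $\gamma$ the set $C_\delta\cap\gamma=C_\gamma$ is in $M$ and has order type less than $\kappa$. So it is a subset of $M$ of order type less than $\xi$. Hence $C_\delta\subseteq J$ and $\otp(C_\delta)\leq\xi$. We conclude that $J$ is determined by $\xi$ and either a small subset of $J$ or $\sup J$. This proves (1).

For (2), let $J=I\cap N\cap\alpha$. If $\gamma\in J$ then $I\cap\gamma=a(\gamma,\xi)\subseteq N$, so $J$ is a $\xi$-segment. If it has a small cofinal subset, then $J\in N$. Otherwise it is enough to show that $\delta=\sup J$ is in $N$. Suppose not, and let $\delta'\leq\alpha$ be the least ordinal of $N$ above $\delta$. By elementarity $\delta'$ is a limit ordinal and $\delta$ is a limit point of $C_{\delta'}$. Then $\otp(C_{\delta'}\cap\delta)=\otp(C_\delta)\leq\xi<\nu$, which implies $\delta\in N$.
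\end{proof}

\begin{defn}
A \emph{listed tree} is a one-to-one sequence $\langle t_x:x<\kappa\rangle$ of elements of $2^{<\kappa}$ such that every proper initial segment of $t_x$ is $t_y$ for some $y<x$. These $y$ are the \emph{ancestors} of $x$. We call $x$ a \emph{$\nu$-exit} if $x\geq\nu$ and all ancestors of $x$ are less than $\nu$.
\end{defn}

We write $|t|$ for the length of $t$. Note that $|t_x|\leq x$, and that $|t_x|\leq\nu$ if all ancestors of $x$ are less than $\nu$. If $x\geq\nu$, there is exactly one $\nu$-exit among $x$ and its ancestors. We say $t$ \emph{branches left of $t'$ at $\delta$} if $t\res\delta=t'\res\delta$, $t(\delta)=0$ and $t'(\delta)=1$.

\begin{fact}\label{coding}
Every linear order of size $\kappa$ is isomorphic to an antichain of a listed tree, ordered lexicographically.
\end{fact}

\begin{proof}
Let $<_L$ be a linear order on $\kappa$. Assign to $i<\kappa$ the concatenation of the following blocks, one for each $j\leq i$. The $j$th block is $00$ if $i<_Lj$, it is $01$ if $i=j$, and it is $11$ if $j<_Li$. If $i<_Li'$, then the two sequences first differ in the block of the least $j$ with $i\leq_Lj\leq_Li'$, and the sequence of $i$ branches left. Now go through these $\kappa$ sequences in turn, and list in order of length those initial segments of each one which have not yet been listed.
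\end{proof}

\section{The generic tree}\label{tree}

Besides its height, a node of the generic tree carries two ordinals. One tells which models contain the node, and the other tells which models must contain its predecessors.

\begin{defn}
A \emph{node} is a quadruple $u=(\hgt(u),\rk(u),\bd(u),i)$, where the \emph{height} $\hgt(u)$, the \emph{rank} $\rk(u)$ and the \emph{bound} $\bd(u)$ are in $\kappa$, the \emph{label} $i$ is in $\mathbb{Z}\times\mu$, and one of the following holds:
\begin{enumerate}
\item $\hgt(u)\leq\rk(u)$ and $\bd(u)=\rk(u)+1$;
\item $\hgt(u)\leq\bd(u)\leq\rk(u)$ and $\cf(\bd(u))=\mu$.
\end{enumerate}
In the first case $u$ is \emph{ordinary}. We fix a linear order $\lhd$ on the nodes which first compares the integer parts of the labels.
\end{defn}

\begin{defn}
A \emph{fragment} is a small set $U$ of nodes with a strict partial order $<$, such that the predecessors of each node form a chain, and $v<u$ implies $\hgt(v)<\hgt(u)$ and $\rk(v)<\bd(u)$.

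We say $u$ \emph{branches left of $v$ at $\delta$} in $U$ if there are $u'\leq u$ and $v'\leq v$ of height $\delta+1$ such that $u'\lhd v'$ and $u',v'$ have a common predecessor of height $\delta$.
\end{defn}

Note that $v<u$ implies $\rk(v)\leq\rk(u)$. For fragments, $U\subseteq V$ means that the nodes and the relation of $U$ are included in those of $V$. Nodes which are incomparable in $U$ are allowed to be comparable in $V$. Branching, on the other hand, persists from $U$ to $V$. By $U\res\rho$ we mean the restriction of $U$ to the nodes of rank less than $\rho$.

\begin{lem}\label{pred}
If $U$ is a fragment, $u\in U$ and $\delta<\hgt(u)$, then $u$ has a predecessor of height $\delta$ in some fragment $V\supseteq U$.
\end{lem}

\begin{proof}
Assume $u$ has none in $U$. Let $v\leq u$ be least with $\hgt(v)>\delta$. Let $\rho$ be the supremum of $\delta$ and the ranks of the predecessors of $v$. For both kinds of nodes we have $\rho<\bd(v)$. Take an unused ordinary node of height $\delta$ and rank $\rho$. Put it above the predecessors of $v$ and below all $v'\geq v$.
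\end{proof}

\begin{lem}\label{join}
Assume $U,V$ are fragments and $U\res\rho\subseteq V=V\res\rho$. Let $U\vee V$ be their union, with the order closed under transitivity. Then $U\vee V$ is a fragment and $(U\vee V)\res\rho=V$. If $\rk(u)\geq\rho$, then every predecessor of $u$ in $U\vee V$ is equal to or below a predecessor of $u$ in $U$.
\end{lem}

\begin{proof}
A node of rank less than $\rho$ has the same predecessors as in $V$. Let $\rk(u)\geq\rho$. The predecessors of $u$ in $U$ of rank less than $\rho$ form a chain, so their downward closure in $V$ is a chain. The predecessors of $u$ in $U\vee V$ consist of this chain, followed by the remaining predecessors of $u$ in $U$. The requirements on heights and ranks follow.
\end{proof}

\begin{notation}\label{K}
Assume $\mathbf{U}$ is a directed union of fragments, in which each node has a predecessor of every smaller height. Identify $u\in\mathbf{U}$ with the increasing enumeration of $\{v:v\leq u\}$. Then $K(\mathbf{U})$ denotes $\mathbf{U}$ with the lexicographic order induced by $\lhd$, where a sequence precedes its proper extensions.
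\end{notation}

This is a linear order of size at most $\kappa$. If $u$ branches left of $v$ in one of the fragments, then $u$ precedes $v$ in $K(\mathbf{U})$.

\section{Adding embeddings}\label{embeddings}

We define posets $\PP_\alpha$ for $\alpha\leq\kappa^+$ by recursion. Fix an enumeration of $H_{\kappa^+}$ of length $\kappa^+$ in which each element appears cofinally often. Suppose $\PP_\beta$ is defined, where $\beta<\kappa^+$. If the $\beta$th element of the enumeration is a $\PP_\beta$-name which is forced to be a listed tree, call it $\dot T_\beta$. Otherwise let $\dot T_\beta$ be the canonical name for some listed tree in the ground model. We write $\dot t_x$ for the terms of $\dot T_\beta$, since $\beta$ will be clear from the context.

A model is \emph{suitable for $\beta$} if it contains $\langle\PP_\gamma,\dot T_\gamma:\gamma\leq\beta\rangle$ and $\langle D_\gamma:\gamma<\beta\rangle$. Here $D_\beta$ is the set of heights of the models suitable for $\beta$. Let $E_\beta\subseteq D_\beta$ be the set of heights of those which also contain $D_\beta$. Both sets are unbounded in $\kappa$. If $\nu\in D_\beta$ and $\gamma\in a(\beta,\nu)$, then $\nu\in E_\gamma$. We call $\nu\in E_\beta$ \emph{isolated} if $\sup(E_\beta\cap\nu)<\nu$.

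\begin{defn}
A \emph{precondition on $\alpha$} is a triple $p=(U_p,\Delta_p,F_p)$ such that:
\begin{enumerate}
\item $U_p$ is a fragment.
\item $\Delta_p\subseteq\alpha\times\kappa$ is the union of a small family of sets $I\times\{\nu\}$, where $I$ is a $\nu$-segment. If $(\beta,\nu)\in\Delta_p$ then $\nu\in E_\beta$.
\item $F_p$ is a small set of quadruples $(\beta,x,u,d)$ such that $\beta<\alpha$, $x<d\in D_\beta$, $u\in U_p$, $\rk(u)\leq d$, and $a(\beta,d)\times\{d\}\subseteq\Delta_p$.
\end{enumerate}
If $(\beta,\nu)\in\Delta_p$, then $\nu$ is a \emph{$\beta$-gate} of $p$. If $(\beta,x,u,d)\in F_p$, then $(x,u,d)$ is a \emph{$\beta$-entry} of $p$, with \emph{source} $x$, \emph{image} $u$ and \emph{date} $d$. A $\beta$-coherent $\nu$ is \emph{$\beta$-active} in $p$ if $a(\beta,\nu)\times\{\nu\}\subseteq\Delta_p$.
\end{defn}

The $\beta$-entry $(x,u,d)$ says that the embedding of $\dot T_\beta$ sends $\dot t_x$ to $u$. All $\beta$-gates and all dates of $\beta$-entries are $\beta$-active.

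Inclusion of preconditions is componentwise. We obtain $p\res\beta$ from $p$ by keeping $U_p$ and the $\gamma$-gates and $\gamma$-entries for $\gamma<\beta$. For $\beta$-coherent $\nu$ we obtain $p\res(\beta,\nu)$ by keeping $U_p\res\nu$ and, for $\gamma\in a(\beta,\nu)$, the $\gamma$-gates below $\nu$ and the $\gamma$-entries with date below $\nu$. By Lemma \ref{segments} this is a precondition, and it belongs to every model of height $\nu$ which contains $\beta$. Conversely, a precondition $r$ on $\beta$ in such a model satisfies $r=r\res(\beta,\nu)$.

\begin{defn}
A $\beta$-entry $(x,u,d)$ of $p$ is an \emph{exit entry} if $d=\rk(u)$, $\bd(u)$ is a $\beta$-gate, $\bd(u)\leq x$, and some $w\in\PP_\beta$ with $w\subseteq p\res(\beta,d)$ forces the following: $x$ is a $\bd(u)$-exit, and if $\bd(u)$ is not isolated then the ancestors of $x$ are cofinal in $\bd(u)$. It is an exit entry \emph{over $\nu$} if moreover $\bd(u)\leq\nu\leq x$.
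\end{defn}

\begin{defn}\label{conditions}
$\PP_\alpha$ consists of the preconditions $p$ on $\alpha$ which satisfy the following for every $\beta<\alpha$.
\begin{enumerate}
\item[(C1)] For any $\beta$-entries $(x,u,d)$ and $(y,v,d')$, not necessarily distinct, there is $w\in\PP_\beta$ with $w\subseteq p\res(\beta,\max\{d,d'\})$ which forces $|\dot t_x|=\hgt(u)$ and $|\dot t_y|=\hgt(v)$. Moreover, possibly after exchanging the two entries, either
\begin{enumerate}
\item[(a)] $u\leq v$ and $w\Vdash\dot t_x\subseteq\dot t_y$, or
\item[(b)] for some $\delta$, $u$ branches left of $v$ at $\delta$ and $w$ forces that $\dot t_x$ branches left of $\dot t_y$ at $\delta$.
\end{enumerate}
\item[(C2)] If $(x,u,d)$ is a $\beta$-entry and $\nu\leq d$ is a $\beta$-gate, then some $\beta$-entry with image $\leq u$ is an exit entry over $\nu$.
\end{enumerate}
We let $q\leq p$ if $p\subseteq q$. The conditions $w$ in this definition and the previous one are called \emph{witnesses}.
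\end{defn}

If $(e,u',d')$ is the exit entry in (C2), then $\nu\leq e\leq x$ and $\nu<d'\leq d$. So we have the following.

\begin{fact}\label{gates}
If $(x,u,d)$ is a $\beta$-entry and $\nu$ is a $\beta$-gate of a condition, then either $x<d<\nu$ or $\nu\leq x<d$.
\end{fact}

\begin{lem}\label{basic}
Let $\alpha\leq\kappa^+$ and $p\in\PP_\alpha$.
\begin{enumerate}
\item The union of a small chain in $\PP_\alpha$ is in $\PP_\alpha$.
\item If $\beta<\alpha$ then $p\res\beta\in\PP_\beta$. If $q\leq p\res\beta$ is in $\PP_\beta$, then $q\cup p\in\PP_\alpha$. Hence $\PP_\beta$ is a complete suborder of $\PP_\alpha$.
\item If $\beta\leq\alpha$ and $\nu$ is $\beta$-coherent, then $p\res(\beta,\nu)\in\PP_\beta$.
\item Assume $\nu$ is above all dates in $p$, and either $\nu\in D_\alpha$, or $\alpha=\beta+1$ and $\nu\in E_\beta$. Then adding $a(\alpha,\nu)\times\{\nu\}$ to $\Delta_p$ gives a condition.
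\item $|\PP_\alpha|\leq\kappa$ for $\alpha<\kappa^+$, and $\PP_{\kappa^+}=\bigcup_{\alpha<\kappa^+}\PP_\alpha$ has the $\kappa^+$-c.c.
\end{enumerate}
\end{lem}

\begin{proof}
An instance of (C1) or (C2) which holds in a precondition holds in every larger one. This gives (1), (2) and (4). For (3), note that the witnesses, nodes and exit entries which are needed for entries with dates below $\nu$ survive the restriction.

The bound on $|\PP_\alpha|$ follows from Lemma \ref{segments}. Each condition involves at most $\mu$ coordinates, so $\PP_{\kappa^+}$ is the union of the earlier posets. Let $p_\gamma$, $\gamma<\kappa^+$, be conditions. By the pressing down lemma $p_\gamma\res\gamma$ is constant on a stationary set of $\gamma$ of cofinality $\kappa$. Take $\gamma<\gamma'$ in this set with $p_\gamma\in\PP_{\gamma'}$. Then $p_\gamma\leq p_{\gamma'}\res\gamma'$, and (2) applies.
\end{proof}

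By (1) and (2), we can extend $p\res\beta$ so as to meet any small family of dense open subsets of $\PP_\beta$, and the $\beta$-gates and $\beta$-entries of $p$ stay the same. We will do this without comment.

For $\beta<\kappa^+$ consider the following statement, which will be proved in Section \ref{last}.
\begin{enumerate}
\item[$(G_\beta)$] If $N$ is suitable for $\beta$ and its height is $\beta$-active in $p\in\PP_\beta$, then $D\cap N$ is predense below $p$ for every dense $D\subseteq\PP_\beta$ in $N$.
\end{enumerate}

\begin{lem}\label{tools}
Assume $(G_\beta)$ and let $p\in\PP_\beta$.
\begin{enumerate}
\item Assume $d\in D_\beta$ is $\beta$-active in $p$, and $p$ forces a bounded statement about $\dot T_\beta$ and ordinals below $d$. Then there are $q\leq p$ and $w\subseteq q\res(\beta,d)$ in $\PP_\beta$ such that $w$ forces this statement.
\item Assume $\nu\in E_\beta$ is $\beta$-active in $p$, or $\nu=\kappa$. For every $\xi<\nu$ there is $d\in D_\beta\cap(\xi,\nu)$ which is $\beta$-active in some $q\leq p$.
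\item If $\nu\in D_\beta$ is $\beta$-active in $p$, then $p$ forces that $|\dot t_x|$ has cofinality $\mu$ for every $\nu$-exit $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $(G_\beta)$ to the set of conditions which decide the statement. For (2), the conditions in which some element of $D_\beta$ above $\xi$ is $\beta$-active form a dense set, by Lemma \ref{basic}(4). This settles the case $\nu=\kappa$. Otherwise the dense set belongs to a model which witnesses $\nu\in E_\beta$, and we apply $(G_\beta)$ and elementarity.

For (3), let $N$ be suitable for $\beta$ of height $\nu$, and let $G\ni p$ be generic. Then $N[G]\prec H_\chi[G]$ and $N[G]\cap\kappa=\nu$. Every small subset of $\nu$ is in the ground model, and hence in $N$. Suppose all ancestors of $x$ are below $\nu$ and $|t_x|$ is zero, a successor, or of cofinality less than $\mu$. Then $t_x$ is definable from the tree and a small set of ancestors of $x$. So $x\in N[G]$ and $x<\nu$.
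\end{proof}

Because of (1), when we add a $\beta$-entry to a condition $p$ it is enough to check that the required statements are forced by $p\res\beta$. A further extension of $p\res\beta$ supplies the witnesses.

In the next two lemmas gates, entries and sources refer to the coordinate $\beta$. We will use the following observation about $p\in\PP_{\beta+1}$.
\begin{enumerate}
\item[$(*)$] Assume $(y,v,d)$ is an entry, $z\leq v$, $\nu$ is a gate, and $p\res\beta$ forces that $\dot t_y\res\hgt(z)$ has index less than $\nu$. Then $\rk(z)<\nu$.
\end{enumerate}
This is clear if $d<\nu$. Otherwise let $(e,u,d')$ be an exit entry over $\nu$ with $u\leq v$. Since $e\geq\nu$, we have $z<u$, and so $\rk(z)<\bd(u)\leq\nu$.

\begin{lem}\label{below}
Assume $(G_\beta)$. Let $(y,v,d')$ be an entry of $p\in\PP_{\beta+1}$, and suppose $p\res\beta\Vdash\dot t_x\subseteq\dot t_y$. Let $\nu$ be the least gate above $x$, or $\kappa$ if there is none, and let $\xi<\nu$. Then some $q\leq p$ with the same gates has an entry $(x,u,d)$ with $u\leq v$ and $\xi<d<\nu$.
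\end{lem}

\begin{proof}
Decide $|\dot t_x|$, and use Lemma \ref{pred} to get $u\leq v$ of this height. By $(*)$, $\rk(u)<\nu$. By Lemma \ref{tools}(2) we can make some $d\in D_\beta\cap\nu$ above $x$, $\xi$ and $\rk(u)$ $\beta$-active. Add the entry $(x,u,d)$. Clause (C1) for this entry and any other follows from (C1) for $(y,v,d')$, by restricting to the height of $u$. If $\nu'\leq d$ is a gate, then $\nu'\leq x\leq y$. So there is an exit entry over $\nu'$ with image $\leq v$. Its source is forced to be $x$ or an ancestor of $x$, and therefore its image is $\leq u$.
\end{proof}

\begin{lem}\label{above}
Assume $(G_\beta)$. Let $p\in\PP_{\beta+1}$ and $x<\kappa$, and suppose $p\res\beta$ forces the following.
\begin{enumerate}
\item $\dot t_x\not\subseteq\dot t_y$ for every source $y$ of $p$.
\item Every ancestor of $x$ which is a $\nu$-exit for some gate $\nu$ is a source of $p$.
\item If $\nu$ is the least gate such that $x$ is a $\nu$-exit, then $\nu$ is isolated or the ancestors of $x$ are cofinal in $\nu$.
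\end{enumerate}
Then $x$ is a source of some $q\leq p$ with the same gates.
\end{lem}

\begin{proof}
Extend $p\res\beta$ to decide $|\dot t_x|$ and, for every source $y$, the length $\ell_y$ of the longest common initial segment of $\dot t_x$ and $\dot t_y$, together with the value $\dot t_x(\ell_y)$. Also decide the least gate $\nu_0$ above all ancestors of $x$, where $\nu_0=\kappa$ if there is no such gate. Let $\delta=\sup_y(\ell_y+1)$. Then $\delta\leq|\dot t_x|\leq\nu_0$. Since $\delta$ is zero, a successor, or of cofinality less than $\mu$, we have $\delta<\nu_0$.

Write $v_y$ for the image of the source $y$. If $\delta=\varepsilon+1$, use Lemma \ref{pred} to give each $v_y$ predecessors at those of the heights $\varepsilon$ and $\delta$ which are below $\hgt(v_y)$. Let
\[
B=\{z\in U_p: z\leq v_y\text{ and }\hgt(z)\leq\ell_y\text{ for some source }y\}.
\]
If $\ell_y\leq\ell_{y'}$, then by (C1) the nodes $v_y$ and $v_{y'}$ have a common lower bound of height at least $\ell_y$. So $B$ is a downward closed chain. Its heights are below $\delta$, and by $(*)$ its ranks are below $\nu_0$.

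Put an unused ordinary node $z$ of height $\delta$ and rank less than $\nu_0$ above $B$. We choose its label as follows. Suppose $\delta=\varepsilon+1$ and there are sources $y$ such that $\dot t_y$ branches from $\dot t_x$ at $\varepsilon$. All such $\dot t_y$ agree up to length $\delta$, so the corresponding $v_y$ lie on or above a single node $z^*$ of height $\delta$. We require that $z\lhd z^*$ if and only if $\dot t_x(\varepsilon)$ is decided to be $0$.

Now consider any source $y$. If $\dot t_y\subseteq\dot t_x$, then $v_y\in B$, so $v_y<z$. Otherwise $z$ and $v_y$ branch at $\ell_y$ in the same direction as $\dot t_x$ and $\dot t_y$. If $\ell_y+1=\delta$, this holds by the choice of $z$. If $\ell_y+1<\delta$, it follows from (C1) for $y$ and a source $y'$ with $\ell_{y'}>\ell_y$. So (C1) will hold for any image $u\geq z$ of the correct height.

First assume $x<\nu_0$. If $|\dot t_x|=\delta$ let $u=z$. Otherwise put an unused ordinary node $u$ of height $|\dot t_x|$ and rank less than $\nu_0$ above $z$. By Lemma \ref{tools}(2) make some $d\in D_\beta\cap\nu_0$ above $x$ and $\rk(u)$ $\beta$-active, and add the entry $(x,u,d)$.

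Next assume $x\geq\nu_0$, so that $x$ is a $\nu_0$-exit. Then $\delta<|\dot t_x|$ by Lemma \ref{tools}(3). By Lemma \ref{tools}(2) make some $d\in D_\beta$ $\beta$-active, where $d>x$ and there is no gate in $(x,d]$. Put above $z$ an unused node $u$ of height $|\dot t_x|$, rank $d$ and bound $\nu_0$, and add the entry $(x,u,d)$. By (3) it is an exit entry over every gate in $[\nu_0,d]$.

In both cases it remains to check (C2) for gates $\nu<\nu_0$. Some ancestor $y$ of $x$ is a $\nu$-exit, and by (2) it is a source. Since $v_y<u$, the exit entry over $\nu$ for $y$ also serves for $x$.
\end{proof}

The restriction of a condition to a model does not see the exit entries over the height of the model. The next definition makes it see what has been decided below them.

\begin{defn}
A condition is \emph{ripe} if the following hold for every $\beta$ and every $\beta$-entry $(x,u,d)$.
\begin{enumerate}
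\item[(R1)] Every predecessor of $u$ is the image of a $\beta$-entry.
\item[(R2)] If $\nu=\bd(u)$ is an isolated $\beta$-gate, then there is a $\beta$-entry $(x',u',d')$ with $u'<u$ and $\sup(E_\beta\cap\nu)\leq d'<\nu$.
\end{enumerate}
\end{defn}

\begin{lem}\label{ripe}
If $(G_\beta)$ holds for all $\beta<\alpha$, then the ripe conditions are dense in $\PP_\alpha$.
\end{lem}

\begin{proof}
It is enough to satisfy one instance of (R1) or (R2). Indeed, we can then proceed in $\omega$ rounds, treat in each round the small set of instances present at its start, and take the union.

For (R1) and $z<u$, decide the index of $\dot t_x\res\hgt(z)$ and apply Lemma \ref{below}. For (R2), note that $\nu\leq\rk(u)\leq d$. The exit entry over $\nu$ given by (C2) has an image of rank greater than $\nu$, so this image is $u$. Thus $x$ is forced to be a $\nu$-exit, and $\hgt(u)$ has cofinality $\mu$. For a $\beta$-gate $\nu'<\nu$, the exit entry over $\nu'$ has an image with bound at most $\nu'$, so this image is strictly below $u$. Choose $\delta<\hgt(u)$ above the heights of all these images, and decide the index $x'$ of $\dot t_x\res\delta$. Then $\nu$ is the least $\beta$-gate above $x'$, and Lemma \ref{below} gives the required entry.
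\end{proof}

\begin{lem}\label{prune}
Assume $q\leq p$ in $\PP_{\beta+1}$ and $\nu$ is a $\beta$-gate of $p$. Delete from $q$ those $\beta$-gates above $\nu$ and those $\beta$-entries with date above $\nu$ which are not in $p$. The result is a condition extending $p$.
\end{lem}

\begin{proof}
The only instances of (C2) in doubt concern an entry of $p$ with date above $\nu$ and a gate $\nu'<\nu$. Let $(e,u,d)$ be an exit entry over $\nu$ for this entry in $p$. In $q$ there is an exit entry $(e',u',d')$ over $\nu'$ with $u'\leq u$. If $u'=u$, then $(e,u,d)$ is itself an exit entry over $\nu'$. Otherwise $d'=\rk(u')<\bd(u)\leq\nu$, so $(e',u',d')$ has not been deleted.
\end{proof}

\section{Proof of the main theorem}\label{last}

For $\alpha<\kappa^+$ and $\nu<\kappa$ consider the following amalgamation property.
\begin{enumerate}
\item[$(A_{\alpha,\nu})$] Assume $q\in\PP_\alpha$ is ripe and $\nu$ is $\alpha$-active in $q$. If $r\in\PP_\alpha$, $r=r\res(\alpha,\nu)$ and $r\leq q\res(\alpha,\nu)$, then $q$ and $r$ are compatible.
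\end{enumerate}
Its proof is intertwined with the proof that the embeddings are total. We begin with the latter.

\begin{lem}\label{total}
Let $\beta<\kappa^+$ and $x<\kappa$. Assume $(G_\gamma)$ for all $\gamma\leq\beta$, and $(A_{\beta+1,\nu})$ for all $\nu\leq x$. Then every $p\in\PP_{\beta+1}$ has an extension with a $\beta$-entry whose source is $x$.
\end{lem}

\begin{proof}
Let $\nu\leq x$ be a $\beta$-gate of $p$. Decide the $\nu$-exit $e_\nu$ among $x$ and its ancestors, and the least ordinal $\sigma_\nu\leq\nu$ above all ancestors of $e_\nu$. Suppose $\nu$ is not isolated and $\sigma_\nu<\nu$. Extend $p$ to a ripe $q$. Choose $\nu^*\in E_\beta\cap\nu$ above $\sigma_\nu$ and above all dates in $q\res(\beta+1,\nu)$. By Lemma \ref{basic}(4) we can extend $q\res(\beta+1,\nu)$ to a condition $r=r\res(\beta+1,\nu)$ in which $\nu^*$ is a $\beta$-gate. By $(A_{\beta+1,\nu})$, some extension of $q$ has a $\beta$-gate in $[\sigma_\nu,\nu)$.

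After $\omega$ rounds we may assume that this has been done for every $\beta$-gate $\nu\leq x$ of $p$. Then every $e_\nu$ satisfies hypothesis (3) of Lemma \ref{above}.

Now treat the $e_\nu$ in increasing order, and finally $x$, taking unions at limit steps. At each step decide how the sequence in question compares with those of the current sources. If it is an initial segment of one of them, apply Lemma \ref{below}. Otherwise apply Lemma \ref{above}. No $\beta$-gates are added in these steps, so hypothesis (2) of that lemma holds because of the order in which we proceed.
\end{proof}

\begin{lem}\label{amalgamation}
For all $\alpha<\kappa^+$, $(G_\alpha)$ holds and $(A_{\alpha,\nu})$ holds for every $\nu$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. First note that $(G_\alpha)$ follows from the statements $(A_{\alpha,\nu})$. Let $N$, $p$ and $D$ be as in $(G_\alpha)$, and let $\nu$ be the height of $N$. By Lemma \ref{ripe} any extension of $p$ extends to a ripe $q$. Since $q\res(\alpha,\nu)\in N$, it has an extension $r\in D\cap N$, and $r$ is compatible with $q$.

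We prove $(A_{\alpha,\nu})$ by induction on $\nu$. Fix $q$ and $r$. A gate or an entry is \emph{new} if it does not belong to $q$. We will add the entries of $q$ to $r$ in the order of their dates.

By recursion on $\rho\in[\nu,\kappa]$ we define increasing continuous sequences of preconditions $s_\rho$ on $\alpha$ and sets $W_\rho\subseteq\Delta_q\cap(\alpha\times(\rho+1))$. Each $s_\rho$ includes $q$ and $r$. The sequences change from $\rho$ to $\rho+1$ only if $\rho$ is a date in $q$, so they have a small number of distinct terms. Let $X_\rho=\{\beta:\exists\xi\ (\beta,\xi)\in W_\rho\}$. We maintain the following.
\begin{enumerate}
\item[(i)] Deleting from $s_\rho$ the entries with date at least $\rho$ leaves a condition $s_\rho^-$.
\item[(ii)] Every new $\beta$-gate of $s_\rho$, and the date of every new $\beta$-entry of $s_\rho$, is less than some $\xi$ with $(\beta,\xi)\in W_\rho$.
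\item[(iii)] If $\gamma<\beta$ are in $X_\rho$ and $\xi\geq\rho$ is $\beta$-coherent, then $\gamma\in a(\beta,\xi)$.
\item[(iv)] If $u\in U_q$ and $\rk(u)\geq\rho$, then in $s_\rho$ every predecessor of $u$ is equal to or below a node which precedes $u$ in $q$.
\end{enumerate}
Then $s_\kappa$ is a common extension of $q$ and $r$.

Let $s_\nu=(U_q\vee U_r,\Delta_q\cup\Delta_r,F_q\cup F_r)$ and $W_\nu=a(\alpha,\nu)\times\{\nu\}$. At a coordinate in $a(\alpha,\nu)$, the entries of $s_\nu^-$ and its gates below $\nu$ are those of $r$. At the other coordinates nothing is new. This gives (i) and (ii). Fact \ref{coherent} gives (iii), and Lemma \ref{join} gives (iv). All four requirements are preserved at limit stages.

Suppose $s_\rho$ is defined. By (ii), all of its entries with date $\rho$ belong to $q$. If such an entry has its coordinate outside $X_\rho$, then nothing is new at that coordinate, and the required instances of (C1) and (C2) hold already in $q$. So if no coordinate in $X_\rho$ has an entry with date $\rho$, we change nothing.

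Otherwise exactly one $\beta\in X_\rho$ has such an entry. To see this, assume $\gamma<\beta$ both do. Then $\gamma\in a(\beta,\rho)$ by (iii). Since $\rho$ is $\beta$-active in $q$, it is a $\gamma$-gate of $q$, contrary to Fact \ref{gates}.

Fix this $\beta$. Let $\mathcal{E}$ be the set of exit entries $(e,u,\rho)$ of $q$ at the coordinate $\beta$ such that $\bd(u)\leq\xi$ for some $\xi$ with $(\beta,\xi)\in W_\rho$. For these entries $e<\rho=\rk(u)$. This allows us to make decisions about $\dot t_e$ using conditions which do not mention $u$.

\medskip
\noindent\emph{Step 1: following the branches of the domain.}
We find $p\in\PP_{\beta+1}$ with $p=p\res(\beta+1,\rho)$ and $p\leq s_\rho^-\res(\beta+1,\rho)$, such that the $\beta$-gates and $\beta$-entries of $p$ satisfy (ii), and the following hold for every $(e,u,\rho)\in\mathcal{E}$.
\begin{enumerate}
\item[(a)] For every new $\beta$-entry of $p$, with source $y$, there is a $\beta$-entry of $p$, with source $x$, such that $p\res\beta$ forces $\dot t_x\subsetneq\dot t_e$ and $\dot t_x\not\subseteq\dot t_y$.
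\item[(b)] For every $\beta$-gate $\nu'<\bd(u)$ of $p$, there is a $\beta$-entry of $p$ with source $x\geq\nu'$ such that $p\res\beta$ forces $\dot t_x\subsetneq\dot t_e$.
\end{enumerate}

Let $p_0$ be $s_\rho^-\res(\beta+1,\rho)$ with $a(\beta,\rho)\times\{\rho\}$ added to its second component. This is a condition by Lemma \ref{basic}. We construct a decreasing sequence $\langle p_n:n<\omega\rangle$ in $\PP_{\beta+1}$ whose $\beta$-gates and $\beta$-entries satisfy (ii).

Suppose $p_n$ is given and $(e,u,\rho)\in\mathcal{E}$. Since $p_n\res\beta\leq q\res(\beta,\rho)$, it forces that $e$ is a $\bd(u)$-exit and that $|\dot t_e|=\hgt(u)$. By Lemma \ref{tools}(3), $\hgt(u)$ has cofinality $\mu$. We make two observations.

If $y$ is the source of a new $\beta$-entry of $p_n$, then $y<\xi$ for some $\beta$-gate $\xi\leq\rho$ of $q$. By Fact \ref{gates}, $\xi\leq e$. So it is forced that $\dot t_e\not\subseteq\dot t_y$.

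If $\nu'<\bd(u)$ is a $\beta$-gate of $p_n$, then $p_n\res\beta$ forces that some ancestor of $e$ is at least $\nu'$. If $\bd(u)$ is not isolated, this is part of the definition of an exit entry. Otherwise take the entry $(x',u',d')$ of $q$ given by (R2). It belongs to $p_n$ and $\nu'\leq d'$. By Fact \ref{gates}, the ancestor $x'$ of $e$ is at least $\nu'$.

The set of these $y$ and $\nu'$ is small. So we can extend the condition below $\beta$ to decide one ancestor $x$ of $e$ such that $x\geq\nu'$ for all these $\nu'$, and $\dot t_x\not\subseteq\dot t_y$ for all these $y$. By Lemma \ref{tools}(1) we may assume that these statements are forced by the restriction of the condition to $(\beta,\rho)$. Next apply Lemma \ref{total} to obtain a $\beta$-entry with source $x$, and apply Lemma \ref{prune} at the gate $\bd(u)$. Since $x<\bd(u)$, the entry for $x$ survives, and (ii) is preserved.

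The use of Lemma \ref{total} is justified by the induction hypotheses. This is clear if $\beta+1<\alpha$. Assume $\beta+1=\alpha$. The only pairs which we ever add to $W_\nu$ lie in sets $a(\beta',\rho')\times\{\rho'\}$ with $\beta'<\alpha$, as will be seen in Step 2. So $(\beta,\xi)\in W_\rho$ implies $\xi=\nu$, and therefore $x<\bd(u)\leq\nu$.

Do this for each element of $\mathcal{E}$ in turn to obtain $p_{n+1}$. Then the condition $p=(\bigcup_np_n)\res(\beta+1,\rho)$ is as required.

\medskip
\noindent\emph{Step 2: moving the images.}
For $(e,u,\rho)\in\mathcal{E}$, consider the $\beta$-entries of $p$ whose sources are forced by $p\res\beta$ to be ancestors of $e$. Let $B_u$ be the downward closure in $U_p$ of their images. Note that $u$ determines $e$, by (C1) for $q$. By (C1) for $p$, $B_u$ is a chain with heights below $\hgt(u)$. By Fact \ref{gates} its ranks are below $\bd(u)$.

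By (R1), every predecessor of $u$ in $q$ is the image of a $\beta$-entry of $q$. The source of that entry is forced by $q\res(\beta,\rho)$ to be an ancestor of $e$, and its date is below $\bd(u)$. So this predecessor is in $B_u$. By (iv) and Lemma \ref{join}, $B_u$ contains every predecessor of $u$ in $U_{s_\rho}\vee U_p$.

Enlarge the order of $U_{s_\rho}\vee U_p$ by putting $B_u$ below every $v\geq u$, for each $(e,u,\rho)\in\mathcal{E}$. The nodes $u$ are pairwise incomparable, since they have rank $\rho$ and their predecessors have smaller rank. So a node $v$ lies on or above at most one of them, and in that case the predecessors of $v$ are now $B_u$ followed by the interval $[u,v)$. Hence the result is a fragment $U$. Let
\[
s_{\rho+1}=(U,\ \Delta_{s_\rho}\cup\Delta_p,\ F_{s_\rho}\cup F_p),
\qquad
W_{\rho+1}=W_\rho\cup\bigl(a(\beta,\rho)\times\{\rho\}\bigr).
\]

\medskip
\noindent\emph{Step 3: verification.}
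Requirement (ii) holds by Step 1. For (iv), each predecessor which we have just given to a node of rank greater than $\rho$ lies below one that it had in $s_\rho$. For (iii), note that $X_{\rho+1}\cap\beta=a(\beta,\rho)$, because (iii) held at $\rho$. Pairs in $a(\beta,\rho)\cup\{\beta\}$ are covered by Fact \ref{coherent}. If $\beta'\in X_\rho$ is above $\beta$ and $\xi>\rho$ is $\beta'$-coherent, then $\beta\in a(\beta',\xi)$, and so $a(\beta,\rho)\subseteq a(\beta,\xi)\subseteq a(\beta',\xi)$.

We turn to (i). At coordinates outside $a(\beta,\rho)\cup\{\beta\}$ no gates or entries have been added, and the entries with date $\rho$ have already been discussed. At a coordinate in $a(\beta,\rho)\cup\{\beta\}$, the gates below $\rho$ and the entries with dates below $\rho$ are those of the condition $p$. The coordinates in $a(\beta,\rho)$ have no entries with date $\rho$, because $\rho$ is one of their gates in $q$.

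So it remains to compare a $\beta$-entry $(x,v,\rho)$ of $q$ with a new $\beta$-entry or a new $\beta$-gate. Choose $(\beta,\xi)\in W_\rho$ such that $\xi$ is above the new date or the new gate. By (C2), $q$ has an exit entry $(e,u,d)$ over $\xi$ with $u\leq v$. Either $d<\rho$ and this entry belongs to $p$, or $d=\rho$ and it belongs to $\mathcal{E}$.

Consider a new entry with source $y$. We claim that $p$ has a $\beta$-entry $(x',v',d')$ such that $v'\leq v$ in $U$, and $p\res\beta$ forces $\dot t_{x'}\subseteq\dot t_x$ and $\dot t_{x'}\not\subseteq\dot t_y$. If $d<\rho$ we can take $(e,u,d)$, since $y<\xi\leq e$. If $d=\rho$ we take the entry given by (a), whose image is in $B_u$. Now apply (C1) in $p$ to $x'$ and $y$. Either $\dot t_y\subseteq\dot t_{x'}$ and the image of $y$ is below $v'$, or the two sequences and their images branch at the same place and in the same direction. Both alternatives remain true when $x'$ and $v'$ are replaced by $x$ and $v$. Thus (C1) holds, with the witness $p\res\beta$.

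Finally consider a new gate $\nu'<\xi$. If $\bd(u)\leq\nu'$, then $(e,u,d)$ is an exit entry over $\nu'$. Otherwise $p$ has a $\beta$-entry with source at least $\nu'$ and image $\leq v$ in $U$. This is $(e,u,d)$ if $d<\rho$, and it is given by (b) if $d=\rho$. Applying (C2) in $p$ to that entry gives the required exit entry over $\nu'$. This proves (i) and completes the recursion.
\end{proof}

\begin{thm}\label{forcing}
Assume $\mu=\mu^{<\mu}$ is uncountable, $\kappa=\mu^+$, $2^\kappa=\kappa^+$, and $\square_\kappa$ holds. Then $\PP_{\kappa^+}$ preserves all cardinals, adds no sequences of ordinals of length less than $\mu$, and forces that there is a universal linear order of size $\kappa$.
\end{thm}

\begin{proof}
By Lemma \ref{basic} the forcing is $\mu$-closed and has the $\kappa^+$-c.c. So only the preservation of $\kappa$ needs an argument. By the chain condition it is enough to prove it for $\PP_\alpha$, where $\alpha<\kappa^+$. Let $p\in\PP_\alpha$ force that $\dot h$ is a function from $\mu$ to $\kappa$. Take a model $N$ which is suitable for $\alpha$ and contains $p$ and $\dot h$, and let $\nu$ be its height. By Lemma \ref{basic}(4), $\nu$ is $\alpha$-active in some $q\leq p$. By $(G_\alpha)$, $q$ forces that the range of $\dot h$ is contained in $\nu$.

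Let $G\subseteq\PP_{\kappa^+}$ be generic and let $\mathbf{U}=\bigcup_{p\in G}U_p$. By Lemma \ref{pred}, the linear order $K(\mathbf{U})$ of Notation \ref{K} is defined. We show that it is universal.

Let $L$ be a linear order of size $\kappa$ in $\mathbf{V}[G]$. By Fact \ref{coding} we may assume that $L$ is a lexicographically ordered antichain in a listed tree $\langle t_x:x<\kappa\rangle$. This tree is coded by a subset of $\kappa$. By the chain condition it has a $\PP_\alpha$-name in $H_{\kappa^+}$ for some $\alpha<\kappa^+$, and we may assume that this name is forced to be a listed tree. By our bookkeeping, the tree is the interpretation of some $\dot T_\beta$.

By Lemmas \ref{total} and \ref{amalgamation}, every $x<\kappa$ is the source of a $\beta$-entry of a condition in $G$. By (C1) the image $f(x)$ does not depend on the entry, and $f(x)$ branches left of $f(y)$ whenever $t_x$ branches left of $t_y$. Hence $t_x\mapsto f(x)$ embeds $L$ into $K(\mathbf{U})$.
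\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa=\mu^+$, and add $\kappa^+$ Cohen subsets of $\mu$ with small conditions. This preserves cardinals, and hence $\square_\kappa$. In the extension $\mu^{<\mu}=\mu$ and $2^\mu=2^\kappa=\kappa^+$. Now apply Theorem \ref{forcing}. Cardinals are preserved, so $2^\mu\geq\kappa^+$ remains true. Equality holds because $\PP_{\kappa^+}$ has size $\kappa^+$ and has the $\kappa^+$-c.c.
\end{proof}

We close with two limitations of the method. The iteration has length $\mu^{++}$, because we need the trace of a model on an ordinal which it contains to be determined by its height. Also, the assumption $\mu^{<\mu}=\mu$ is what makes branches leave a model only at heights of cofinality $\mu$. So the following cases are not covered by Theorem \ref{ks} or by Theorem \ref{main}.

\begin{question}
Can there be a universal linear order of size $\aleph_2$ when $2^{\aleph_1}>\aleph_3$? Can there be one when $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$?
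\end{question}

\end{document}
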